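\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\UA}{\mathcal{A}}
\newcommand{\UB}{\mathcal{B}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\PQ}{\mathbf{P}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\unital}[1]{\mathfrak{u}#1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
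\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{counterexample}[theorem]{Counterexample}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compactness for Quantum Locally Compact Metric Spaces]{Gromov's Compactness Theorem for Quantum Locally Compact Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a complete separable metric on the isometry classes of pointed proper quantum metric spaces, and prove Gromov's compactness theorem for it. No topography, or other commutative subalgebra, is needed. The metric recovers pointed Gromov-Hausdorff convergence for classical spaces, and convergence in the dual propinquity for compact quantum spaces of bounded diameter. We then prove that Moyal spaces are limits of quantum tori and have Euclidean spaces as classical limits, and that the Berezin-Toeplitz matrix algebras of every quantizable compact K\"ahler manifold, seen at the Planck length, converge to a Moyal space.
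\end{abstract}
\maketitle

\section{Introduction}

A quantum metric space is a C*-algebra endowed with an analogue of the Lipschitz seminorm. Following an idea of Connes \cite{Connes89}, Rieffel defined compact quantum metric spaces \cite{Rieffel98} and a Gromov-Hausdorff distance between them, for which he proved completeness and compactness theorems \cite{Rieffel04a}, as well as the convergence of matrix algebras to the sphere \cite{Rieffel04b}. Distances which also remember the multiplication include Li's distance \cite{Li} and Latr\'emoli\`ere's propinquities \cite{Lat16,Lat15}. Many basic quantum spaces, beginning with the Moyal plane, are not compact. Latr\'emoli\`ere introduced quantum locally compact metric spaces in \cite{Lat13} in order to extend Gromov-Hausdorff convergence to them. In this paper we prove the completeness and compactness theorems for such an extension, and we identify the Moyal plane and its higher dimensional analogues as its basic limits.

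The classical picture is due to Gromov \cite{Gromov81,BBI}. A metric space is proper when its closed balls are compact, and pointed proper spaces converge when larger and larger balls around their base points become close. This convergence comes from a complete separable metric. Moreover, a class of spaces is relatively compact if and only if, for all $r,\varepsilon>0$, their balls of radius $r$ around the base points are covered by a bounded number of balls of radius $\varepsilon$. This criterion produces limits which are not known in advance, such as tangent cones, asymptotic cones and limits of Riemannian manifolds, and most applications of the theory rest on it.

A C*-algebra has no balls around a point. The remedy proposed in \cite{Lat13} is to choose a \emph{topography}, i.e. an Abelian C*-subalgebra containing an approximate unit, and to use the compact subsets of its spectrum. Latr\'emoli\`ere then built two hypertopologies on pointed proper quantum metric spaces with topographies, in \cite{Lat14} and recently in \cite{Lat25}. Each comes from a function which satisfies a relaxed triangle inequality and vanishes only between isometric spaces. Both are compatible with the propinquity, and classical convergence implies convergence for both. In \cite{Lat25}, certain nonunital crossed products are shown to be limits of finite dimensional algebras. To our knowledge, no completeness theorem and no compactness criterion is known in the noncompact setting, nor has the Moyal plane been obtained as a limit of compact quantum metric spaces.

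We work with triples $(\A,\Lip,\mu)$ of a C*-algebra, a lower semicontinuous Leibniz seminorm and a state, subject to the three axioms of Definition (\ref{proper-def}). Let $\PQ$ be the set of their isometry classes, where isometries are in particular *-isomorphisms.

\begin{theorem}\label{intro-thm}
The function $\dist$ of Definition (\ref{dist-def}) has the following properties.
\begin{enumerate}
\item It is a complete and separable metric on $\PQ$.
\item A subset of $\PQ$ is relatively compact if and only if its local covering numbers are uniformly bounded and its base states are uniformly concentrated, in the sense of Theorem (\ref{compactness-thm}). The second condition is automatic for base states of uniformly bounded variance, such as characters.
\item The pointed proper metric spaces, with the pointed Gromov-Hausdorff topology, embed homeomorphically onto a closed subset of $\PQ$.
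\item Leibniz compact quantum metric spaces converge for the dual propinquity if and only if their diameters are bounded and they converge for $\dist$, with suitable base states.
\end{enumerate}
\end{theorem}

We apply this theorem to three families. We give a compactness theorem for matrix geometries with bounded commutators, in which the size of the matrices is arbitrary. We prove that quantum tori, Moyal spaces and Euclidean spaces belong to a single continuous family. Last, we prove that Moyal space is the universal local model of Berezin-Toeplitz quantization: the matrix algebras quantizing any compact K\"ahler manifold converge to it at the Planck length. For the sphere, this gives a metric meaning to the passage from fuzzy spheres to the Moyal plane used in physics, for instance in \cite{CMS}.

Our substitute for a topography is the cone of all positive Lipschitz elements, which we call \emph{potentials}. A potential $h$ which varies slowly and is small at the base state confines observables to a large region, through the condition $\|h^{1/2}a\|\leq 1$. Two such regions can be intersected by adding their potentials, whether or not these commute. The limit of a sequence is then the algebra of Lipschitz elements of the ultraproduct which are annihilated by every potential with zero Lipschitz seminorm and zero expectation. The main difficulty is to show that this algebra is not too small, since there are uncountably many such potentials and no distance function to dominate them. We overcome it with a finite intersection argument.

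Several ingredients come from earlier work. Slowly varying cutoffs are used to express properness in \cite{Lat14,Lat25}, and the compressed Lipschitz balls in our axioms come from \cite{Lat07,Lat13}. Li \cite{Li} compared compact quantum metric spaces by placing the graphs of their products in a common normed space, and proved completeness and compactness theorems in that case. Guido and Isola \cite{GI} obtained limits of compact quantum metric spaces as ultraproducts. Our objects carry no topography, and we do not claim that our topology coincides with those of \cite{Lat14,Lat25}.

The second section introduces potentials, proper spaces and their ultralimits. The third defines the distance, characterizes convergence by ultralimits, and proves the compactness theorem. The last section contains the examples.

\section{Localization in Quantum Metric Spaces}

This section introduces the structures from which our distance is built.

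\begin{notation}
For a C*-algebra $\A$, we let $\unital{\A}$ be $\A$ if $\A$ is unital, and its unitization otherwise. States are extended to $\unital{\A}$. The self-adjoint part of $\A$ is $\sa{\A}$, and we write $a\circ b=\frac{ab+ba}{2}$ and $\{a,b\}=\frac{ab-ba}{2i}$. For subsets $E,F$ of a normed space, $E\subseteq_\varepsilon F$ means that each point of $E$ is at distance at most $\varepsilon$ from some point of $F$.
\end{notation}

\subsection{Leibniz Pairs and Potentials}

\begin{definition}
A \emph{pointed Leibniz pair} $\X=(\A,\Lip,\mu)$ is a C*-algebra $\A$, a state $\mu$ of $\A$, and a lower semicontinuous seminorm $\Lip:\sa{\unital{\A}}\to[0,\infty]$ such that $\Lip(1)=0$ and:
\begin{equation*}
\max\{\Lip(a\circ b),\Lip(\{a,b\})\}\leq\|a\|\Lip(b)+\Lip(a)\|b\|
\end{equation*}
for all $a,b$ in $\dom\Lip=\{\Lip<\infty\}$. We set:
\begin{equation*}
\BL(\X)=\{a\in\sa{\unital{\A}}:\|a\|\leq1,\ \Lip(a)\leq 1\}.
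\end{equation*}
\end{definition}

\begin{definition}
A \emph{potential} of $\X$ is a positive element $h\in\dom\Lip$. Its \emph{cost} and its \emph{window} are:
\begin{equation*}
\cost(h)=\min\{1,\Lip(h)+\mu(h)\},\qquad W_h=\{a\in\BL(\X):\|h^{1/2}a\|\leq1\}.
\end{equation*}
A \emph{cutoff} is an element $e\in\dom\Lip$ with $0\leq e\leq1$. An \emph{exhaustion} is a sequence $(e_m)$ of cutoffs in $\BL(\X)$ with $\cost(1-e_m)\to0$.
\end{definition}

On a pointed metric space, a potential of cost $\varepsilon<1$ is at most $1$ on the ball of radius $1/\varepsilon$, so it imposes no constraint there. In general $\|h^{1/2}a\|^2=\|aha\|$, and thus $W_{h+k}\subseteq W_h\cap W_k$.

\begin{lemma}\label{calculus-lem}
Let $h$ be a potential and $e$ a cutoff with $\Lip(e)\leq1$. Set $g=\exp(-h)$.
\begin{enumerate}
\item For $a\in\dom\Lip$, we have $\Lip(gag)\leq\Lip(a)+2\Lip(h)\|a\|$. Moreover $\Lip(g)\leq\Lip(h)$ and $\cost(1-g)\leq\cost(h)$.
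\item For $a\in\BL(\X)$, we have $(1+2\Lip(h))^{-1}gag\in W_h$. If $\Lip(h)\leq1$ then $g\in W_h$.
\item For $a\in\BL(\X)$, we have:
\begin{equation*}
\Lip(eae)\leq\Lip(a)+16\sqrt{\Lip(e)},\qquad|\mu(eae)-\mu(a)|\leq2\sqrt{\mu(1-e)}.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $m>\|h\|$, the map $T_m:x\mapsto(1-2h/m)\circ x$ is a contraction, and $\Lip(T_mx)\leq\Lip(x)+\frac2m\Lip(h)\|x\|$. Since $T_m^m(a)\to gag$, lower semicontinuity gives the first inequality. Applying it to $1$ and $h/2$ gives $\Lip(g)\leq\Lip(h)$. The rest of (1) and (2) follows from $1-g\leq h$ and $hg^2\leq1$.

For (3), let $s\in(0,1]$ with $\Lip(e)\leq s^2$, and set $u=\frac{s+e}{1+s}$. The Leibniz inequality gives $\Lip((1-u)^m)\leq m(1+s)^{-m}\Lip(e)$. Hence the potential $-\log u=\sum_{m\geq1}(1-u)^m/m$ has seminorm at most $\Lip(e)/s\leq s$. As $eae=(1+s)^2uau-2s\,e\circ a-s^2a$, Assertion (1) yields:
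\begin{equation*}
\Lip(eae)\leq(1+s)^2(\Lip(a)+2s)+4s+s^2\leq\Lip(a)+16s.
\end{equation*}
The last estimate follows from the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Pointed Proper Quantum Metric Spaces}

\begin{definition}\label{proper-def}
A \emph{pointed proper quantum metric space} is a pointed Leibniz pair $\X=(\A,\Lip,\mu)$, with $\dom\Lip$ dense in $\sa{\unital{\A}}$, such that:
\begin{enumerate}
\item[(P1)] $\A$ contains an exhaustion,
\item[(P2)] $a\BL(\X)b$ is totally bounded for all $a,b\in\A$,
\item[(P3)] if $z_m\in\BL(\X)$ and $\Lip(z_m)\to0$, then $\|a(z_m-\mu(z_m))b\|\to0$ for all $a,b\in\A$.
\end{enumerate}
An \emph{isometry} between two such spaces is a *-isomorphism which preserves the seminorms and the base states. The set of isometry classes is denoted by $\PQ$.
\end{definition}

By (P3), every exhaustion $(e_m)$ in $\A$ is an approximate unit, since $\|(1-e_m)a\|^2\leq\|a^\ast(1-e_m)a\|$. The totally bounded sets $e_m\BL(\X)e_m$ thus span a dense subspace, so $\A$ is separable. Axiom (P3) also shows that $\Lip$ vanishes only on $\R1$.

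Recall that the Monge-Kantorovich distance between two states $\varphi,\psi$ is the supremum of $|\varphi(a)-\psi(a)|$ over the $a\in\sa{\A}$ with $\Lip(a)\leq1$. The bounded-Lipschitz distance is obtained by also requiring $\|a\|\leq1$. The next result relates our axioms to the earlier ones. Its second case is modeled on \cite{Lat25}.

\begin{proposition}
Let $\X=(\A,\Lip,\mu)$ be a pointed Leibniz pair with dense domain which satisfies (P1). Then $\X$ is proper in each of the following cases:
\begin{enumerate}
\item $(\A,\Lip,\mathfrak{M})$ is a quantum locally compact metric space in the sense of \cite{Lat13} for some topography $\mathfrak{M}$, and $\mu$ is a local state,
\item $\A$ is separable, the bounded-Lipschitz distance metrizes the weak* topology of the state space, and the states at finite Monge-Kantorovich distance from $\mu$ are weak* dense.
\end{enumerate}
If $\A$ is unital, then $\X$ is proper if and only if $(\A,\Lip)$ is a compact quantum metric space.
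\end{proposition}

\begin{proof}
In the first case, the set $a\{z:\Lip(z)\leq1,\mu(z)=0\}b$ is totally bounded for all compactly supported $a,b\in\mathfrak{M}$, by \cite[Theorem 3.10]{Lat13}. This gives (P2) and (P3) for such $a,b$. These elements contain an approximate unit of $\A$, so both axioms hold in general.

In the second case, (P2) follows from \cite[Theorem 4.1]{Lat07}. For $(z_m)$ as in (P3), the functions $\varphi\mapsto\varphi(z_m)-\mu(z_m)$ are equicontinuous on the state space and tend to $0$ on a dense subset, hence everywhere. So $a(z_m-\mu(z_m))b$ tends to $0$ weakly, and thus in norm by (P2).

If $\A$ is unital, then (P2) says that $\BL(\X)$ is totally bounded, and (P3) says that $\|z-\mu(z)\|\leq D\,\Lip(z)$ for some constant $D$. This is Rieffel's criterion \cite[Theorem 1.9]{Rieffel98}.
\end{proof}

\subsection{Ultralimits}

Fix a free ultrafilter $\omega$ on $\N$. A property holds for \emph{almost all} $n$ when it holds on a set in $\omega$. We shall often use the following \emph{diagonal principle}: given functions $f_n$ from nonempty sets to $[0,\infty]$, the infimum of $\lim_\omega f_n(x_n)$ over all sequences $(x_n)$ is attained. Indeed, it suffices to choose $f_n(x_n)\leq\inf f_n+2^{-n}$.

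\begin{notation}
Let $\X_n=(\A_n,\Lip_n,\mu_n)$ be pointed Leibniz pairs, and let $\UA$ be the C*-ultraproduct of the algebras $\unital{\A_n}$. A \emph{lift} of $x\in\UA$ is a bounded sequence $(x_n)$ which represents it. We set $\mu(x)=\lim_\omega\mu_n(x_n)$ and, for self-adjoint $x$:
\begin{equation*}
\Lip_\omega(x)=\inf\{\textstyle\lim_\omega\Lip_n(x_n):(x_n)\text{ is a self-adjoint lift of }x\}.
\end{equation*}
\end{notation}

The diagonal principle, applied to $y\mapsto\|y-x_n\|+(\Lip_n(y)-\ell)_+$, shows that every $x$ in the closure of $\{\Lip_\omega\leq\ell\}$ has a lift $(y_n)$ with $\lim_\omega\Lip_n(y_n)\leq\ell$. So $\Lip_\omega$ is lower semicontinuous and the infimum defining it is attained. Hence $(\UA,\Lip_\omega,\mu)$ is a pointed Leibniz pair, which we also denote by $\UA$. By rescaling, elements of $\BL(\UA)$ have lifts in $\BL(\X_n)$. By adding small scalars, potentials lift to potentials with convergent costs.

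\begin{definition}
Let $\mathcal{N}(\UA)$ be the convex cone of potentials of $\UA$ of cost $0$. An element $a\in\dom\Lip_\omega$ is \emph{localized} when $ka=0$ for all $k\in\mathcal{N}(\UA)$. We denote by $\A_\omega$ the closed complex span of the localized elements.
\end{definition}

Localized elements are stable under the Jordan and Lie products, so $\A_\omega$ is a C*-algebra. The identity:
\begin{equation}\label{jordan-eq}
exe=2e\circ(e\circ x)-e^2\circ x
\end{equation}
shows that $exe$ is localized whenever $e$ is localized and $x\in\dom\Lip_\omega$.

\begin{lemma}\label{absorb-lem}
If $(e_m)$ is any exhaustion of $\UA$, then $\|(1-e_m)a\|\to0$ for all $a\in\A_\omega$.
\end{lemma}

\begin{proof}
Otherwise $\|(1-e_m)a\|\geq\delta>0$ for infinitely many $m$. Apply the diagonal principle to $k\mapsto\cost(k)+(\delta-\|ka_n\|)_+$, on the potentials of $\X_n$ of norm at most $2$. We obtain $k\in\mathcal{N}(\UA)$ with $\|ka\|\geq\delta$, which is absurd.
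\end{proof}

\begin{definition}\label{tame-def}
The sequence $(\X_n)$ is \emph{tame along $\omega$} when there is a C*-subalgebra $\mathfrak{C}$ of $\UA$, with $\mathfrak{C}\cap\dom\Lip_\omega$ dense in $\sa{\mathfrak{C}}$, such that:
\begin{enumerate}
\item[(U1)] $\mathfrak{C}$ contains an exhaustion of $\UA$,
\item[(U2)] $a\BL(\UA)b$ is a totally bounded subset of $\mathfrak{C}$ for all $a,b\in\mathfrak{C}$,
\item[(U3)] $a(z-\mu(z))b=0$ whenever $a,b\in\mathfrak{C}$ and $\Lip_\omega(z)=0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{ultralimit-prop}
In Definition (\ref{tame-def}), we necessarily have $\mathfrak{C}=\A_\omega$, and $\X_\omega=(\A_\omega,\Lip_\omega,\mu)$ is a pointed proper quantum metric space, called the \emph{ultralimit} of $(\X_n)$. The constant sequence at $\X\in\PQ$ is tame, with ultralimit $\X$.
\end{proposition}

\begin{proof}
By (U3), $a^\ast ka=0$ for $a\in\mathfrak{C}$ and $k\in\mathcal{N}(\UA)$, so $\mathfrak{C}\subseteq\A_\omega$. Let $(e_m)$ be given by (U1). If $a$ is localized, then $a=\lim e_mae_m\in\mathfrak{C}$ by Lemma (\ref{absorb-lem}) and (U2). So $\mathfrak{C}=\A_\omega$.

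By (U1), $\mu$ restricts to a state of $\A_\omega$. If $\A_\omega$ has no unit, we identify its unitization with $\A_\omega+\C1\subseteq\UA$. If it has a unit $p$, then $e_m\to p$, so $\Lip_\omega(p)=0$. In both cases, $\X_\omega$ is a pointed Leibniz pair which satisfies (P1) and (P2). If (P3) failed for some $a,b$, then the diagonal principle would give $z\in\BL(\UA)$ with $\Lip_\omega(z)=0$ and $a(z-\mu(z))b\neq0$, contrary to (U3).

For a constant sequence, let $\mathfrak{C}$ be the diagonal copy of $\A$. On it, $\Lip_\omega=\Lip$ by lower semicontinuity. By (P2), a sequence $(ax_nb)$ with $x_n\in\BL(\X)$ converges along $\omega$ in the closure of $a\BL(\X)b$, which gives (U2). Axioms (P1) and (P3) give (U1) and (U3).
\end{proof}

\begin{counterexample}
\emph{The ultralimit need not be an ideal or a quotient of the algebra generated by $\dom\Lip_\omega$.} On $M_2(\C)$, with the Pauli matrices $\sigma_j$, let $\Lip_n(a)=\|[\sigma_3,a]\|+\frac1n\|[\sigma_1,a]\|$ and $\mu_n(a)=a_{11}$. Then $\UA=M_2(\C)$ and $\Lip_\omega=\|[\sigma_3,\cdot]\|$. The sequence is tame, and $\A_\omega$ is the upper left corner. The ultralimit is a point.
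\end{counterexample}

\section{The Pointed Quantum Gromov-Hausdorff Distance}

We first define the distance. We then show that it tends to zero exactly when ultralimits agree, and we derive its other properties from this characterization.

\subsection{Definition}

We compare the Lipschitz observables of two spaces as they are seen through windows.

\begin{notation}
For a potential $h$ of $\X=(\A,\Lip,\mu)$ and $t\in[0,1]$, we set:
\begin{equation*}
G_{h,t}(\X)=\{(a,b,azb,\mu(z)):a,b\in W_h,\ z\in\BL(\X),\ \Lip(z)\leq t\}.
\end{equation*}
\end{notation}

\begin{definition}\label{dist-def}
Let $\X=(\A,\Lip_\A,\mu)$ and $\Y=(\B,\Lip_\B,\nu)$ be in $\PQ$. Let $V$ be a complex normed space which contains $\unital{\A}$ and $\unital{\B}$ linearly and isometrically, and give $V^3\times\C$ the maximum norm. We call $V$ an \emph{$\varepsilon$-gluing} when, for every potential $k$ of $\Y$, there is a potential $h$ of $\X$ such that:
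\begin{equation}\label{gluing-eq}
\cost(h)\leq\cost(k)+\varepsilon\quad\text{and}\quad G_{h,t}(\X)\subseteq_\varepsilon G_{k,t}(\Y)\text{ for all }t\in[0,1],
\end{equation}
and the same holds with $\X$ and $\Y$ exchanged. We define $\dist(\X,\Y)$ as the infimum of the $\varepsilon>0$ for which an $\varepsilon$-gluing exists.
\end{definition}

\begin{remark}\label{trivial-rmk}
If $\cost(k)\geq1-\varepsilon$, then (\ref{gluing-eq}) holds for any large enough scalar $h$. Indeed, the elements of $W_h$ are then small, and $(0,0,0,s)\in G_{k,t}(\Y)$ for all $s\in[-1,1]$. In particular $\dist\leq1$.
\end{remark}

\begin{proposition}
The function $\dist$ is a pseudo-metric on $\PQ$.
\end{proposition}

\begin{proof}
Only the triangle inequality needs a proof. Let $V$ be an $\varepsilon$-gluing of $\X$ and $\Y$, and $V'$ an $\varepsilon'$-gluing of $\Y$ and $\X'$. The quotient of the $\ell^1$-sum of $V$ and $V'$ by $\{(b,-b):b\in\unital{\B}\}$ contains $V$ and $V'$ isometrically. Applying (\ref{gluing-eq}) twice shows that it is an $(\varepsilon+\varepsilon')$-gluing of $\X$ and $\X'$.
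\end{proof}

\subsection{The Main Characterization}

\begin{theorem}\label{main-thm}
Let $(\X_n)$ and $(\Y_n)$ be sequences in $\PQ$ which are tame along $\omega$. The following assertions are equivalent:
\begin{enumerate}
\item $\lim_\omega\dist(\X_n,\Y_n)=0$,
\item $\X_\omega$ and $\Y_\omega$ are isometric.
\end{enumerate}
\end{theorem}

\begin{proof}
We use $\B_n$, $\UB$, $\B_\omega$ and $\nu$ for the objects attached to $(\Y_n)$, and we denote all seminorms by $\Lip$.

Assume (1). Choose $\varepsilon_n$-gluings $V_n$ with $\lim_\omega\varepsilon_n=0$. Their ultraproduct $V$ contains $\UA$ and $\UB$ isometrically. Let $a,b\in\A_\omega\cap\BL(\UA)$, with lifts in $\BL(\X_n)$, and let $k\in\mathcal{N}(\UB)$. Lift $k$ to potentials $k_n$ whose costs tend to $0$, and let $h_n$ be given by (\ref{gluing-eq}). The norms of the $h_n$ may be unbounded, but their costs tend to $0$ along $\omega$. With $g_n=\exp(-h_n)$, the class of $(1-g_n)$ therefore lies in $\mathcal{N}(\UA)$. So the elements $(1+2\Lip(h_n))^{-1}g_na_ng_n\in W_{h_n}$ form a lift of $a$, and likewise for $b$.

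By (\ref{gluing-eq}), $a$ is also represented in $V$ by elements of $W_{k_n}$. Hence $a\in\BL(\UB)$ and $\|k^{1/2}a\|\leq1$ in $\UB$. As $\mathcal{N}(\UB)$ is a cone, $a$ is localized in $\UB$. By symmetry:
\begin{equation*}
\A_\omega\cap\BL(\UA)=\B_\omega\cap\BL(\UB)\text{ in }V.
\end{equation*}
The identity of $V$ thus restricts to an isometric linear bijection $\Phi:\A_\omega\to\B_\omega$ which preserves adjoints.

If $z$ is the class of $z_n\in\BL(\X_n)$ with $\Lip(z_n)\leq t\leq1$, then (\ref{gluing-eq}) further gives $z'_n\in\BL(\Y_n)$, with $\Lip(z_n')\leq t$, whose class $z'$ satisfies:
\begin{equation}\label{transfer-eq}
\Phi(azb)=\Phi(a)z'\Phi(b)\quad\text{and}\quad\nu(z')=\mu(z).
\end{equation}
For $z=1$ and $t=0$, the $z'_n$ are scalars, so $z'=1$. Hence $\Phi$ is a *-isomorphism. Now let $z\in\A_\omega\cap\BL(\UA)$ with $\Lip(z)<t\leq1$, and let $(f_m)$ be an exhaustion in $\B_\omega$. Apply (\ref{transfer-eq}) with $a=b=\Phi^{-1}(f_m)$. By Lemma (\ref{calculus-lem}):
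\begin{equation*}
\Lip(f_m\Phi(z)f_m)\leq t+16\sqrt{\Lip(f_m)},\qquad|\nu(f_m\Phi(z)f_m)-\mu(z)|\leq2\sqrt{\nu(1-f_m)}.
\end{equation*}
In the limit, $\Lip(\Phi(z))\leq t$ and $\nu(\Phi(z))=\mu(z)$. By homogeneity and symmetry, $\Phi$ is an isometry.

Assume now (2), and let $\Phi:\A_\omega\to\B_\omega$ be an isometry. We proceed in three steps.

\emph{Step 1: the gluings.} Let $(x_i)_{i\geq1}$ be dense in the unit ball of $\A_\omega$, and let $(x_{i,n})_n$ and $(y_{i,n})_n$ be contractive lifts of $x_i$ and $\Phi(x_i)$. Fix $m$ and $\eta>0$, and let $F$ be the span of $x_1,\ldots,x_m$. Choose linear maps $s_n:F\to\unital{\A_n}$ and $s_n':F\to\unital{\B_n}$ which lift the inclusion and $\Phi$. For almost all $n$, we have $|\|s_nx\|-\|s_n'x\||\leq\eta\|x\|$ on $F$. For these $n$, the seminorm:
\begin{equation*}
N_n(a,b)=\inf_{x\in F}\left(\|a-s_nx\|+\|b+s_n'x\|+\eta\|x\|\right)
\end{equation*}
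on $\unital{\A_n}\oplus\unital{\B_n}$ extends both norms, and:
\begin{equation*}
\lim\nolimits_\omega\sum_{i\geq1}2^{-i}N_n(x_{i,n},-y_{i,n})\leq\eta+2^{1-m}.
\end{equation*}
By the diagonal principle, there are seminorms extending both norms for which this limit is $0$. Let $V_n$ be the associated normed spaces. In their ultraproduct $V$, we have $x=\Phi(x)$ for all $x\in\A_\omega$. We henceforth identify $\A_\omega$ and $\B_\omega$, with their products, seminorms and states.

Let $0<\varepsilon<1$. We claim that $V_n$ is an $\varepsilon$-gluing for almost all $n$. If not, then by symmetry we may assume that for almost all $n$, there is a potential $k_n$ of $\Y_n$ for which no $h$ satisfies (\ref{gluing-eq}). By Remark (\ref{trivial-rmk}), $\cost(k_n)<1$, so $\Lip(k_n)<1$. Set $\delta=\varepsilon/20$.

\emph{Step 2: transport of the potentials.} The norms of the $k_n$ may be unbounded, so we truncate them. Set $g_n=\exp(-\delta^2k_n)$ and $k_n'=\delta^{-2}(1-g_n)$. By functional calculus and Lemma (\ref{calculus-lem}):
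\begin{equation}\label{truncate-eq}
k_ng_n^2\leq k_n'\leq k_n,\qquad\|k_n'\|\leq\delta^{-2},\qquad\Lip(k_n')\leq\Lip(k_n).
\end{equation}
Let $k'\in\UB$ be the class of $(k_n')$, and let $e$ be a term of an exhaustion in $\A_\omega$. The element $ek'e$, computed in $\UB$, lies in $\B_\omega=\A_\omega$. We may thus define a potential of $\UA$ by:
\begin{equation*}
h=ek'e+\delta^{-4}(1-e).
\end{equation*}
By Lemma (\ref{calculus-lem}), we can choose $e$ so that $\cost(h)<\cost(k')+\varepsilon$ and $16\sqrt{\Lip(e)}<\delta$. We then lift $h$ to potentials $h_n$ with $\cost(h_n)\leq\cost(k_n)+\varepsilon$ for almost all $n$.

\emph{Step 3: transport of the windows.} By the choice of $k_n$, for almost all $n$ there are $t_n\in[0,1]$ and a point $(a_n,b_n,a_nz_nb_n,\mu_n(z_n))$ of $G_{h_n,t_n}(\X_n)$ at distance at least $\varepsilon$ from $G_{k_n,t_n}(\Y_n)$. Let $a,b,z\in\UA$ be the corresponding classes, and let $t=\lim_\omega t_n$.

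Since $\|aha\|\leq1$, we have $\|(1-e)a\|\leq\delta^2$ and $\|(ek'e)^{1/2}a\|\leq1$. So $\tilde a=eae\in\A_\omega$ satisfies $\|a-\tilde a\|\leq2\delta^2$ and $\Lip(\tilde a)<1+\delta$. Regarding $\tilde a$ as an element of $\UB$, we get:
\begin{equation*}
\|(k')^{1/2}\tilde a\|\leq\|(ek'e)^{1/2}\tilde a\|+\delta^{-1}\|(1-e)\tilde a\|\leq(1+2\delta)+\delta.
\end{equation*}
The two norms in the middle only involve elements of $\A_\omega$, so we could estimate them in $\UA$. Lift $\tilde a$ to self-adjoint contractions $\tilde a_n\in\unital{\B_n}$ such that $\Lip(\tilde a_n)\leq1+\delta$ and $\|(k_n')^{1/2}\tilde a_n\|\leq1+4\delta$ for almost all $n$. By (\ref{truncate-eq}) and Lemma (\ref{calculus-lem}):
\begin{equation*}
a_n'=(1+4\delta)^{-1}g_n\tilde a_ng_n\in W_{k_n}.
\end{equation*}
Moreover $\|(1-g_n)\tilde a_n\|\leq\delta(1+4\delta)$, so $\|a_n'-\tilde a_n\|\leq6\delta$. We construct $\tilde b$ and $b_n'$ in the same way.

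If $t=0$, set $z_n'=\mu_n(z_n)1$, and let $z'\in\UB$ be its class. Then $\tilde az\tilde b=\tilde az'\tilde b$ by (U3). If $t>0$, set $z'=(1-\delta)fzf\in\A_\omega$, where $f$ is far enough along an exhaustion in $\A_\omega$. By Lemma (\ref{calculus-lem}), $\Lip(z')<t$, so $z'$ lifts to $z_n'\in\BL(\Y_n)$ with $\Lip(z_n')\leq t_n$ for almost all $n$. In both cases we can ensure:
\begin{equation*}
\|\tilde az\tilde b-\tilde az'\tilde b\|\leq2\delta\quad\text{and}\quad|\mu(z)-\nu(z')|\leq2\delta.
\end{equation*}
The point $(a_n',b_n',a_n'z_n'b_n',\nu_n(z_n'))$ lies in $G_{k_n,t_n}(\Y_n)$. Its distance to the point we started from has limit at most $4\delta^2+2\delta+12\delta<\varepsilon$ along $\omega$. This contradiction proves our claim, and hence (1).
\end{proof}

Applying the theorem to constant sequences, we obtain:

\begin{corollary}
The function $\dist$ is a metric on $\PQ$.
\end{corollary}

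\subsection{Compactness and Completeness}

We now prove the central result of this paper.

\begin{theorem}\label{compactness-thm}
Let $\mathscr{C}\subseteq\PQ$. The following assertions are equivalent:
\begin{enumerate}
\item $\mathscr{C}$ is relatively compact,
\item $\mathscr{C}$ is totally bounded,
\item for every $\varepsilon\in(0,1)$, there are $N\in\N$ and $t>0$ such that each $\X=(\A,\Lip,\mu)$ in $\mathscr{C}$ has a potential $h$ of cost at most $\varepsilon$ for which:
\begin{enumerate}
\item $W_h$ is covered by $N$ balls of radius $\varepsilon$,
\item $|\mu(za)-\mu(z)\mu(a)|\leq\varepsilon$ whenever $a\in W_h$, $z\in\BL(\X)$ and $\Lip(z)\leq t$,
\end{enumerate}
\item every sequence in $\mathscr{C}$ is tame along every free ultrafilter.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2), and let $0<\eta<1/2$. We first consider a single space $\Y=(\B,\Lip,\nu)$. By (P1), there is a cutoff $e\in\B$ such that $k=\eta^{-2}(1-e)$ has cost at most $\eta$. For $a\in W_k$ we have $\|(1-e)a\|\leq\eta$. By (P2), $W_k$ is therefore covered by some finite number $N$ of balls of radius $3\eta$. By (P3), there is $t\in(0,1]$ such that:
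\begin{equation*}
\|a(z-\nu(z))b\|\leq\|e(z-\nu(z))e\|+4\eta\leq5\eta
\end{equation*}
for all $a,b\in W_k$ and $z\in\BL(\Y)$ with $\Lip(z)\leq t$.

Now let $\dist(\X,\Y)<\eta$, and let $h$ correspond to $k$ in an $\eta$-gluing. Then $\cost(h)\leq2\eta$, and $W_h$ is covered by $N$ balls of radius $8\eta$ centered in $W_h$. Let $a,b\in W_h$ and $z\in\BL(\X)$ with $\Lip(z)\leq t$. The point $(a,b,azb,\mu(z))$ is within $\eta$ of a point $(a',b',a'z'b',\nu(z'))$ of $G_{k,t}(\Y)$. Likewise, $(a,b,ab,1)$ is within $\eta$ of a point $(a'',b'',sa''b'',s)$ of $G_{k,0}(\Y)$. Hence $\|ab-a'b'\|\leq6\eta$, and so $\|a(z-\mu(z))b\|\leq13\eta$. Taking $a=\exp(-h)$ and using the Cauchy-Schwarz inequality, we get:
\begin{equation*}
|\mu(zb)-\mu(z)\mu(b)|\leq13\eta+2\sqrt{2\eta}.
\end{equation*}
We obtain (3) by taking $\eta$ small and covering $\mathscr{C}$ with finitely many open balls of radius $\eta$.

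Assume (3). Let $(\X_n)$ be a sequence in $\mathscr{C}$, and let $h_n^\varepsilon$ be the potential of $\X_n$ given by (3). We check that $\A_\omega$ satisfies the conditions of Definition (\ref{tame-def}).

Fix $0<\varepsilon<1/2$ and set:
\begin{equation*}
H_n=\sum_{j=1}^nh_n^{2^{-j}\varepsilon},
\end{equation*}
so that $\cost(H_n)\leq\varepsilon$. Let $\mathcal{W}\subseteq\UA$ be the set of classes of the sequences $(a_n)$ with $a_n\in W_{H_n}$. It is closed by the diagonal principle. For each $j$, Condition (a) shows that it is covered by finitely many closed balls of radius $2^{-j}\varepsilon$. So $\mathcal{W}$ is compact. For $k\in\mathcal{N}(\UA)$, consider the compact set:
\begin{equation*}
C_k=\{e\in\mathcal{W}:e\geq0,\ \cost(1-e)\leq\varepsilon,\ \|k^{1/2}e\|\leq1\}.
\end{equation*}
If $(k_n)$ is a lift of $k$ by potentials whose costs tend to $0$, then $C_k$ contains the class of $(\exp(-H_n-k_n))$, by Lemma (\ref{calculus-lem}). Moreover $C_{k+k'}\subseteq C_k\cap C_{k'}$. By the finite intersection property, some $e$ belongs to all the sets $C_k$. Replacing $k$ by its large multiples shows that $ke=0$. So $e$ is a localized cutoff with $\cost(1-e)\leq\varepsilon$.

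Letting $\varepsilon\to0$, we obtain an exhaustion $(e_m)$ in $\A_\omega$, which proves (U1). It is an approximate unit of $\A_\omega$ by Lemma (\ref{absorb-lem}). Applying (\ref{jordan-eq}) to lifts gives $e\BL(\UA)e\subseteq9\mathcal{W}\cap\A_\omega$ for the cutoff $e$ above. This proves (U2).

For (U3), let $z\in\BL(\UA)$ with $\Lip_\omega(z)=0$, and set $w=\frac12(z-\mu(z))$. Let $a\in\A_\omega\cap\BL(\UA)$, and let $g_\varepsilon$ be the class of $(\exp(-h_n^\varepsilon))$. The element $a_\varepsilon=(1+2\varepsilon)^{-1}g_\varepsilon ag_\varepsilon$ has a lift in the windows of the $h_n^\varepsilon$, so $|\mu(wa_\varepsilon)|\leq\varepsilon$ by Condition (b). By Lemma (\ref{absorb-lem}), $a_\varepsilon\to a$ as $\varepsilon\to0$. Hence $\mu(wa)=0$ for all $a\in\A_\omega$. Now set $y_m=e_mwe_m$. Since $e_my_m\in\A_\omega$, we have:
\begin{equation*}
\mu(y_m^2)=\mu((e_m-1)we_my_m)\to0,\qquad\Lip_\omega(y_m^2)\leq32\sqrt{\Lip_\omega(e_m)}\to0.
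\end{equation*}
So a tail of $(1-y_m^2)$ is an exhaustion. Lemma (\ref{absorb-lem}) gives $y_mb\to0$ for all $b\in\A_\omega$. Thus $awb=\lim ay_mb=0$ for $a,b\in\A_\omega$, and (4) is proven.

Last, assume (4). If $(\X_n)$ is a sequence in $\mathscr{C}$, then $\lim_\omega\dist(\X_n,\X_\omega)=0$ by Proposition (\ref{ultralimit-prop}) and Theorem (\ref{main-thm}). So a subsequence converges, which proves (1).
\end{proof}

\begin{corollary}\label{polish-cor}
The metric space $(\PQ,\dist)$ is complete and separable. A sequence converges to $\X$ if and only if, along every free ultrafilter, it is tame with ultralimit isometric to $\X$.
\end{corollary}

\begin{proof}
A Cauchy sequence is totally bounded, hence relatively compact, so it converges. The description of convergence follows from Theorems (\ref{main-thm}) and (\ref{compactness-thm}).

For $\X\in\PQ$ and $j\geq1$, choose an integer $N_j(\X)$ such that Assertion (3) holds for $\{\X\}$ with $\varepsilon=2^{-j}$, $N=N_j(\X)$ and $t=1/N$. If $\PQ$ is not separable, it has an uncountable subset $\mathscr{C}_0$ whose points are at mutual distances at least some $\eta>0$. Choose uncountable sets $\mathscr{C}_j\subseteq\mathscr{C}_{j-1}$ on which $N_j$ is constant, and distinct points $\X_j\in\mathscr{C}_j$. The set of the $\X_j$ satisfies Assertion (3) and is not totally bounded, which is absurd.
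\end{proof}

When the base states resemble points, only covering numbers matter, as in Gromov's theorem.

\begin{corollary}\label{variance-cor}
Assume that there is $\sigma>0$ such that $\mu(z^2)-\mu(z)^2\leq\sigma^2\Lip(z)^2$ for all $(\A,\Lip,\mu)\in\mathscr{C}$ and $z\in\dom\Lip$. Then Condition (b) may be omitted from Theorem (\ref{compactness-thm}).
\end{corollary}

\begin{proof}
By the Cauchy-Schwarz inequality, (b) holds with $t=\varepsilon/\sigma$.
\end{proof}

\begin{counterexample}
\emph{Condition (b) cannot be omitted in general.} Let $\X_n$ consist of two points at distance $n$, with the uniform measure as base state. Condition (a) holds with $h=0$. Yet $\A_\omega=\C^2$ and $\Lip_\omega=0$, so the sequence is not tame.
\end{counterexample}

\section{Examples}

We first recover the classical and the compact theories, which completes the proof of Theorem (\ref{intro-thm}). We then turn to matrix geometries, quantum tori and Moyal spaces, and we conclude with Berezin-Toeplitz quantization.

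Our proofs that $\X_n\to\X=(\A,\Lip,\mu)$ all follow one pattern. For an arbitrary free ultrafilter, we construct an injective *-morphism $\iota:\A\to\UA$ which preserves the seminorms and the base states, and whose range satisfies (U1)--(U3). Corollary (\ref{polish-cor}) then applies.

\subsection{Proper Metric Spaces}

For a pointed proper metric space $(Z,d,p)$, let $\X(Z)=(C_0(Z),\mathsf{Lip},\delta_p)$, where $\mathsf{Lip}$ is the Lipschitz constant of real functions. The functions $(1-d(p,\cdot)/m)_+$ form an exhaustion, (P2) is the Arzel\`a-Ascoli theorem, and (P3) is immediate. So $\X(Z)\in\PQ$.

\begin{theorem}
The map $Z\mapsto\X(Z)$ is a homeomorphism from the space of isometry classes of pointed proper metric spaces, with the pointed Gromov-Hausdorff topology, onto a closed subset of $\PQ$.
\end{theorem}

\begin{proof}
The map is injective, since $d(x,y)$ is the supremum of $|f(x)-f(y)|$ over the real $1$-Lipschitz functions $f\in C_0(Z)$.

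Let $(Z_n,p_n)\to(Z,p)$. Embed all these spaces isometrically in a metric space $E$, so that $p_n\to p$ and, for each $r$, the $r$-ball around the base point in each of $Z_n,Z$ lies within $o(1)$ of the other space. If $F$ is a Lipschitz function on $E$ with bounded support, then $\sup_{Z_n}|F|\to\sup_Z|F|$. If $f\in C_c(Z)$ is real and $\mathsf{Lip}(f)<\ell$, then $f$ extends to such an $F$ with $\mathsf{Lip}(F)\leq\ell$: take its McShane extension, and truncate it between $\pm\ell(r-d(p,\cdot))_+$ for large $r$. Sending $f$ to the class of $(F|_{Z_n})$ therefore defines a state preserving embedding $\iota:C_0(Z)\to\UA$. We have $\Lip_\omega\circ\iota\leq\mathsf{Lip}$, first on $C_c(Z)$, then everywhere by truncation and lower semicontinuity. This gives (U1).

Let $x\in\BL(\UA)$, with a lift $(x_n)$ in $\BL(\X(Z_n))$ which realizes $\Lip_\omega(x)$. Extend each $x_n$ to $E$ with the same norm and Lipschitz constant, and let $\bar x$ be their pointwise limit on $Z$ along $\omega$. Then $\mathsf{Lip}(\bar x)\leq\Lip_\omega(x)$ and $\bar x(p)=\mu(x)$. By equicontinuity, $\iota(f)x=\iota(f\bar x)$ for all $f\in C_0(Z)$. This gives (U2), (U3) and $\mathsf{Lip}\leq\Lip_\omega\circ\iota$. So our map is continuous.

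Assume conversely that $\X(Z_n)$ converges in $\PQ$. Let $r>0$ and $0<s\leq1$. Apply Theorem (\ref{compactness-thm}) with $\varepsilon<\min\{s/2,1/(r+1)\}$. The resulting potential of $Z_n$ is at most $1$ on the ball of radius $r+1$. Its window thus contains the functions $(s-d(y,\cdot))_+$ with $d(p_n,y)\leq r$. It follows that an $s$-separated subset of the $r$-ball of $Z_n$ has at most $N$ points. By Gromov's theorem \cite[Theorem 8.1.10]{BBI}, every subsequence of $(Z_n)$ has a convergent subsequence. With continuity and injectivity, this proves our result.
\end{proof}

\subsection{Compact Quantum Metric Spaces}

We recall the dual propinquity, in the form given in \cite{Lat17}. A \emph{tunnel} between Leibniz compact quantum metric spaces $\A$ and $\B$ is a third such space $(\mathfrak{D},\Lip_{\mathfrak{D}})$, with *-epimorphisms $\pi,\rho$ onto $\A,\B$ for which the given seminorms are the quotients of $\Lip_{\mathfrak{D}}$. Its \emph{extent} is the least $\varepsilon$ such that the state spaces of $\A$ and $\B$ are both $\varepsilon$-dense in that of $\mathfrak{D}$. The propinquity is the infimum of the extents. By the minimax theorem, the extent is at most $\varepsilon$ if and only if, for all $d\in\dom\Lip_{\mathfrak{D}}$:
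\begin{equation}\label{extent-eq}
\max\operatorname{Sp}(d)\leq\min\{\max\operatorname{Sp}(\pi(d)),\max\operatorname{Sp}(\rho(d))\}+\varepsilon\Lip_{\mathfrak{D}}(d).
\end{equation}

\begin{theorem}
Let $(\A_n,\Lip_n)$ and $(\A,\Lip)$ be Leibniz compact quantum metric spaces, and let $\mu$ be a state of $\A$. The following assertions are equivalent:
\begin{enumerate}
\item $(\A_n,\Lip_n)$ converges to $(\A,\Lip)$ for the dual propinquity,
\item the state spaces of the $\A_n$ have bounded diameters, and there are states $\mu_n$ such that $(\A_n,\Lip_n,\mu_n)$ converges to $(\A,\Lip,\mu)$ for $\dist$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and choose tunnels $(\mathfrak{D}_n,\pi_n,\rho_n)$ of extents $\varepsilon_n\to0$. The diameters are then bounded. Choose $\mu_n$ with $\mu_n\circ\pi_n$ within $\varepsilon_n$ of $\mu\circ\rho_n$. By (\ref{extent-eq}), if $d_n\in\sa{\mathfrak{D}_n}$ have bounded seminorms, then $\|d_n\|$, $\|\pi_n(d_n)\|$ and $\|\rho_n(d_n)\|$ differ by $o(1)$. For $a\in\dom\Lip$, let $\iota(a)$ be the class of $(\pi_n(d_n))$, for any such sequence with $\rho_n(d_n)=a$. This is well defined, and extends to a unital state preserving embedding with $\Lip_\omega\circ\iota\leq\Lip$. Conversely, any $x\in\dom\Lip_\omega$ is the class of some $(\pi_n(d_n))$, where the seminorms of the $d_n$ tend to $\Lip_\omega(x)$. By compactness, $\rho_n(d_n)$ converges along $\omega$ to some $a$, with $\iota(a)=x$ and $\Lip(a)\leq\Lip_\omega(x)$. So $\iota$ maps $\dom\Lip$ onto $\dom\Lip_\omega$ and preserves the seminorms, and (U1)--(U3) follow.

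Assume (2), and let $D$ bound the diameters of all the state spaces. Fix $\omega$ and $0<\varepsilon<1/2$. We have $\mathcal{N}(\UA)=\{0\}$, so $\A=\A_\omega$ contains all of $\dom\Lip_\omega$. Represent $\A_n$ faithfully and unitally on a Hilbert space $H_n$. Then $\UA$ acts faithfully on the ultraproduct $\mathcal{H}$ of the $H_n$. The set:
\begin{equation*}
K=\{a\in\sa{\A}:\Lip(a)\leq2,\ \|a\|\leq4D+2\}
\end{equation*}
is compact. Using a quasicentral approximate unit \cite{Arveson}, we find a finite rank operator $0\leq u\leq1$ on $\mathcal{H}$ such that:
\begin{equation*}
\|[u,a]\|\leq\varepsilon\quad\text{and}\quad\|a\|\leq\|au\|+\varepsilon\quad\text{for all }a\in K.
\end{equation*}
Let $j_n:u\mathcal{H}\to H_n$ be linear maps which lift the inclusion, and set $w_n=j_nu$. Then $\|w_n\|\geq1/2$ for almost all $n$. If $(a_n)$ lifts $a$ and $b_n\to b$ in $\A$ along $\omega$, then, since $u$ has finite rank:
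\begin{equation}\label{bridge-eq}
\lim\nolimits_\omega\|a_nw_n-w_nb_n\|=\|au-ub\|.
\end{equation}
As for the bridges of \cite{Lat16}, we define a lower semicontinuous Leibniz seminorm on $\sa{\A_n\oplus\A}$ by:
\begin{equation*}
\Lip_n'(a,b)=\max\left\{\Lip_n(a),\Lip(b),\frac{\|aw_n-w_nb\|}{2\varepsilon}\right\}.
\end{equation*}
It vanishes at the unit. If $\Lip_n'(a,b)\leq1$ and $\mu(b)=0$, then $\|b\|\leq D$ and $\|a\|\leq3D+2$. So $\Lip'_n$ makes $\A_n\oplus\A$ a compact quantum metric space.

If $\Lip_n(a_n)\leq1$ and $\mu_n(a_n)=0$, and $a$ is the class of $(a_n)$, then $\Lip_n'(a_n,a)\leq1$ for almost all $n$, by (\ref{bridge-eq}). Likewise, if $\Lip(b_n)\leq1$ and $\mu(b_n)=0$, and $(a_n)$ is a lift of $\lim_\omega b_n$ with $\Lip_n(a_n)\leq1$, then $\Lip_n'(a_n,b_n)\leq1$ for almost all $n$. As these sequences are arbitrary, $\Lip_n'$ defines a tunnel for almost all $n$.

Last, let $\Lip_n'(a_n,b_n)\leq1$ and $\mu(b_n)=0$. Let $a$ be the class of $(a_n)$ and $b=\lim_\omega b_n$. By (\ref{bridge-eq}), $\|(a-b)u\|\leq3\varepsilon$, so $\|a-b\|\leq4\varepsilon$. The maxima of the spectra of $a_n$ and $b_n$ thus differ by at most $5\varepsilon$ for almost all $n$. The sequence being arbitrary, (\ref{extent-eq}) shows that the extent is at most $5\varepsilon$ for almost all $n$. Since $\varepsilon$ and $\omega$ are arbitrary, (1) holds.
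\end{proof}

\subsection{Matrix Geometries}

Let $\gamma_1,\ldots,\gamma_d$ be the self-adjoint anticommuting unitaries which generate the complex Clifford algebra of $\R^d$. For a tuple $Y=(Y_1,\ldots,Y_d)$ of self-adjoint operators on a finite dimensional Hilbert space $H$, we set:
\begin{equation*}
\Lip_Y(a)=\Big\|\sum_{j=1}^d[Y_j,a]\otimes\gamma_j\Big\|.
\end{equation*}
This Leibniz seminorm dominates each $\|[Y_j,\cdot]\|$, and it is unchanged when a Euclidean motion of $\R^d$ is applied to $Y$. It makes $\operatorname{End}(H)$ a compact quantum metric space exactly when $Y$ is irreducible. In the theory of matrix models, the ground state of $Q=\sum_jY_j^2$ is called a quasi-coherent state \cite{Steinacker}. The number of eigenvalues of $Q$ below $r^2$ plays the role of the volume of a ball of radius $r$.

\begin{theorem}
Fix $d$, $C>0$ and a function $v:[0,\infty)\to\N$. Consider all irreducible $d$-tuples $Y$, of any size, such that:
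\begin{enumerate}
\item $\|[Y_i,Y_j]\|\leq C$ for all $i,j$,
\item for all $E$, the operator $Q$ has at most $v(E)$ eigenvalues in $[0,E]$, counted with multiplicity,
\item the least eigenvalue of $Q$ is simple, at most $C$, and at distance at least $1/C$ from the others.
\end{enumerate}
The spaces $(\operatorname{End}(H),\Lip_Y,\mu)$, where $\mu$ is the ground state of $Q$, form a relatively compact subset of $\PQ$.
\end{theorem}

\begin{proof}
For $s>0$, let $r_s=(1+s^2Q)^{-1}$. Since $\|Y_jr_s\|\leq\frac1{2s}$ and $[x,r_s]=-s^2r_s[x,Q]r_s$, we have $\|[x,r_s]\|\leq s\sum_j\|[x,Y_j]\|$ for all $x$. Hence $\cost(1-r_s)\leq d^2Cs+Cs^2$. Given $\eta>0$, we can thus choose $s$, independently of $Y$, so that $h=\eta^{-2}(1-r_s)$ has cost at most $\eta$. Each $a\in W_h$ is within $2\eta$ of $r_sar_s$. It is therefore within $4\eta$ of the unit ball of $P\operatorname{End}(H)P$, where $P$ is the spectral projection of $Q$ for $[0,\eta^{-1}s^{-2}]$. By (2), the covering numbers are uniformly bounded.

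Let $\xi$ be the unit ground vector, with $r_1\xi=\beta\xi$. Then $\|(r_1-\beta)z\xi\|\leq d\,\Lip_Y(z)$. By (3), $\|z\xi-\mu(z)\xi\|\leq\sigma\Lip_Y(z)$, where $\sigma$ depends only on $d$ and $C$. So Corollary (\ref{variance-cor}) applies.
\end{proof}

\subsection{Quantum Tori and Moyal Spaces}

Let $\Gamma$ be a closed subgroup of $\R^d$, with Haar measure $m$, and let $\Theta$ be a real antisymmetric $d\times d$ matrix. The associated twisted group C*-algebra $\A$ is the closure of the set of elements $\lambda(f)=\int_\Gamma f(\xi)U_\xi\,dm(\xi)$, with $f\in C_c(\Gamma)$, where:
\begin{equation*}
U_\xi U_\eta=\exp\left(\tfrac i2\langle\xi,\Theta\eta\rangle\right)U_{\xi+\eta}.
\end{equation*}
The group $\R^d$ acts by $\alpha_v(U_\xi)=\exp(i\langle v,\xi\rangle)U_\xi$, with generators $\partial_1,\ldots,\partial_d$. We write $\alpha_\varphi=\int\varphi(v)\alpha_v\,dv$ for integrable $\varphi$. For smooth $a$, we set:
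\begin{equation*}
\Lip(a)=\Big\|\sum_{j=1}^d\partial_ja\otimes\gamma_j\Big\|.
\end{equation*}
In general, $\Lip(a)$ is the supremum of $\Lip(\alpha_\varphi(a))$ over all Schwartz probability densities $\varphi$. As $\partial_j\alpha_\varphi=-\alpha_{\partial_j\varphi}$ is bounded, $\Lip$ is lower semicontinuous. By approximation, it is Leibniz and satisfies $\|\alpha_v(a)-a\|\leq|v|\Lip(a)$. Our base state is the vacuum:
\begin{equation*}
\mu(U_\xi)=\exp\left(-\tfrac14\langle|\Theta|\xi,\xi\rangle\right),\qquad|\Theta|=(-\Theta^2)^{1/2}.
\end{equation*}
We denote the resulting pointed Leibniz pair by $\X(\Gamma,\Theta)$.

If $\Gamma$ is a lattice, then $\X(\Gamma,\Theta)$ is a quantum torus with a flat metric. The space $\X(\R^d,0)$ is Euclidean space. If $\Theta$ is invertible, then $\X(\R^d,\Theta)$ is a Moyal space. For $d=2$, its seminorm on Schwartz elements is that of the Moyal plane in \cite[Section 4.5]{Lat13}.

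The proof of the next theorem combines our localization with Fourier truncation, which Rieffel used for quantum tori in \cite{Rieffel04a}.

\begin{theorem}\label{moyal-thm}
Each $\X(\Gamma,\Theta)$ is proper, and the map $(\Gamma,\Theta)\mapsto\X(\Gamma,\Theta)$ is continuous, where closed subgroups carry the Chabauty topology.
\end{theorem}

\begin{proof}
Let $(\Gamma_n,\Theta_n)\to(\Gamma,\Theta)$. We show that the corresponding sequence is tame, with ultralimit $\X(\Gamma,\Theta)$. This also proves properness, by Proposition (\ref{ultralimit-prop}).

The Haar measures can be normalized so that $m_n\to m$ vaguely on $\R^d$ \cite[VIII, \S5]{Bourbaki}. For $f\in C_c(\R^d)$, the class of $(\lambda_n(f))$ has norm at most $\int|f|\,dm$, so it only depends on $f|_\Gamma$. For $f,g\in C_c(\R^d)$, the formula for the twisted convolution over $\Gamma_n$ defines functions $f\ast_ng$ on all of $\R^d$. They have a common compact support and converge uniformly to $f\ast g$. We thus get a state preserving *-morphism $\iota:\A\to\UA$ which sends $\lambda(f)$ to the class of $(\lambda_n(f))$. Passing to the limit in:
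\begin{equation*}
\|f\ast_ng\|_{L^2(m_n)}\leq\|\lambda_n(f)\|\,\|g\|_{L^2(m_n)}
\end{equation*}
shows that $\iota$ is injective, since the regular representation is faithful. It is then completely isometric, so $\Lip_\omega\circ\iota\leq\Lip$ on the self-adjoint elements of $\lambda(C_c(\Gamma))$. Moreover $\iota$ intertwines the maps $\alpha_\varphi$. If $(a_n)$ is a self-adjoint lift of $\iota(a)$, then:
\begin{equation*}
\Lip(\alpha_\varphi(a))=\lim\nolimits_\omega\Lip_n(\alpha_\varphi(a_n))\leq\lim\nolimits_\omega\Lip_n(a_n)
\end{equation*}
for every Schwartz probability density $\varphi$. So $\Lip\leq\Lip_\omega\circ\iota$ everywhere.

Let $g\geq0$ be continuous and supported in the ball of radius $s$, with $\int g\,dm=1$. The cutoff $e=\lambda(g)^\ast\lambda(g)$ satisfies $\Lip(e)\leq2s$. As $s\to0$, these cutoffs form an approximate unit and an exhaustion, which gives (U1).

Write $e=\lambda(f)$, where $f\in C_c(\R^d)$ and $f(-\xi)=\overline{f(\xi)}$. Let $\varphi$ be a Schwartz probability density with compactly supported Fourier transform. Its first moment can be made arbitrarily small, and it bounds $\|\alpha_\varphi(x_n)-x_n\|$ for any lift $(x_n)$ in $\BL(\X_n)$ of $x\in\BL(\UA)$. We have:
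\begin{equation*}
\lambda_n(f)\alpha_\varphi(x_n)\lambda_n(f)=\lambda_n(F_n),\qquad F_n(\xi)=\langle\alpha_\varphi(x_n)\lambda_n(f),\lambda_n(f)U_\xi\rangle.
\end{equation*}
The inner product is that of $L^2(m_n)$, where we identify $\lambda_n(f)$ with $f$ and let $\alpha_\varphi(x_n)$ act by the regular representation. The support of $F_n$ lies in a compact set which depends only on $f$ and $\varphi$. These facts are immediate for $x_n\in\lambda_n(C_c(\Gamma_n))+\C1$, and follow in general by continuity. The formula for $F_n$ gives a bound and a modulus of continuity on $\Gamma_n$ which are independent of $n$ and $x$. So the $F_n$ extend to functions in a fixed, uniformly compact subset of $C_c(\R^d)$ with a common support. If $F$ is their limit along $\omega$, then the class of $(\lambda_n(F_n))$ is $\iota(\lambda(F))$. Hence $\iota(e)\BL(\UA)\iota(e)$ is a totally bounded subset of $\iota(\A)$, and (U2) holds.

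The same computation shows that $e\alpha_\varphi(a)e\in\lambda(C_c(\Gamma))$ for all $a\in\A$. By Lemma (\ref{calculus-lem}) and lower semicontinuity, it follows that $\Lip_\omega\circ\iota\leq\Lip$ everywhere.

Last, let $\Lip_\omega(z)=0$. Conjugation by $U_\xi$ in $\A_n$ is $\alpha_{-\Theta_n\xi}$, so $z$ commutes with $\iota(\A)$. By (U2), $z$ then defines a multiplier of $\A$, which is invariant under $\alpha$. On $L^2(\Gamma)$, such a multiplier commutes with the multiplications by characters and with the twisted right translations, so it is a scalar. This scalar is $\mu(z)$, by Lemma (\ref{calculus-lem}). This proves (U3).
\end{proof}

\begin{corollary}
As $s\to0$, the quantum tori $\X(s\Z^d,\Theta)$ converge to $\X(\R^d,\Theta)$, and $\X(\R^d,s\Theta)$ converges to Euclidean space.
\end{corollary}

Multiplying the seminorm of $\X(\R^d,\Theta)$ by $t$ gives a space isometric to $\X(\R^d,t^{-2}\Theta)$. Thus the asymptotic cone of a Moyal space is Euclidean. Classical Gromov-Hausdorff limits for a family of pure states of the Moyal plane were computed earlier in \cite{DLM}.

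\subsection{K\"ahler Manifolds at the Planck Length}

Let $M$ be a compact connected K\"ahler manifold of complex dimension $q\geq1$. Let $\mathcal{E}$ be a Hermitian holomorphic line bundle whose curvature is $-i$ times the K\"ahler form. Let $\Pi_n$ be the projection of $L^2(M,\mathcal{E}^n)$ onto the space $H_n$ of holomorphic sections, and let $T_n(f)=\Pi_nf\Pi_n$. Fix a smooth isometric embedding $x=(x_1,\ldots,x_d)$ of $M$ in $\R^d$. We consider the tuple:
\begin{equation*}
Y^n=\left(\sqrt n\,T_n(x_1),\ldots,\sqrt n\,T_n(x_d)\right)
\end{equation*}
and the seminorm $\Lip_n=\Lip_{Y^n}$. With this normalization, the unit of distance is the Planck length $n^{-1/2}$. For large $n$, the \emph{coherent state} $\mu_{n,p}$ at $p\in M$ is the vector state of the normalized section $\Pi_n(\cdot,p)$.

We describe the limit in the Bargmann representation. For $y\in\R^{2q}$, set $w_j=(y_{2j-1}+iy_{2j})/\sqrt2$. Let $\mathcal{P}$ be the space of products of $\exp(-|w|^2/2)$ with polynomials in $w$. Let $\mathcal{F}$ be its closure in $L^2(\R^{2q})$, let $\Pi$ be the projection onto $\mathcal{F}$, and let $\Omega\in\mathcal{P}$ be the normalized Gaussian. We set $Y_j=\Pi y_j$ for $j\leq2q$, and $Y_j=0$ for $2q<j\leq d$. These operators preserve $\mathcal{P}$, and the unitaries $U_\xi=\exp(i\sum_{j\leq 2q}\xi_jY_j)$ satisfy the relations of the previous subsection for the standard symplectic matrix $J$. This identifies the algebra of $\X(\R^{2q},J)$ with the compact operators on $\mathcal{F}$, and its base state with the state of $\Omega$.

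Up to a factor $i$, the derivations $[Y_j,\cdot]$ and $\partial_j$, $j\leq 2q$, differ by an orthogonal transformation. As $\mathcal{P}$ is dense in the smooth vectors, $\Lip(a)$ is therefore the norm of $\sum_j[Y_j,a]\otimes\gamma_j$, understood as a sesquilinear form on polynomial vectors. We use this form to define $\Lip$ on all bounded self-adjoint operators on $\mathcal{F}$. By irreducibility, it vanishes only on scalars.

Given points $p_n\in M$, identify $T_{p_n}M$ with $\R^{2q}$ by a unitary frame. We define a partial isometry $R_n:L^2(M,\mathcal{E}^n)\to L^2(\R^{2q})$ as follows. We restrict a section to a geodesic ball of fixed small radius around $p_n$, trivialize $\mathcal{E}$ by radial parallel transport, pull back by $y\mapsto\exp_{p_n}(y/\sqrt n)$, and multiply by the square root of the Jacobian. We need two standard results.

\begin{theorem}[{\cite{BMS}, \cite[Theorems 4.2.1 and 7.4.1]{MM}}]\label{known-thm}
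With the above notation:
\begin{enumerate}
\item $\|T_n(f)T_n(g)-T_n(fg)\|=O(1/n)$ for all $f,g\in C^\infty(M)$,
\item for any choice of $(p_n)$, the integral kernel of $R_n\Pi_nR_n^\ast$ converges locally uniformly to that of $\Pi$.
\end{enumerate}
\end{theorem}

We also use the following form of the uncertainty principle.

\begin{lemma}\label{packet-lem}
Let $Z_1,\ldots,Z_d$ be self-adjoint matrices with $\|[Z_i,Z_j]\|\leq C$. There are a unit vector $\xi$ and $c\in\R^d$ such that $\sum_j\|(Z_j-c_j)\xi\|^2\leq C'$, where $C'$ depends only on $C$ and $d$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a unit vector and $g$ a fixed Gaussian of norm one in $L^2(\R^d)$. Set $F(\tau)=g(\tau)\exp(i\tau_1Z_1)\cdots\exp(i\tau_dZ_d)\zeta$. Then:
\begin{equation*}
\|(Z_j+i\partial/\partial\tau_j)F(\tau)\|\leq|\partial g/\partial\tau_j|+Cg(\tau)\textstyle\sum_l|\tau_l|.
\end{equation*}
By Plancherel's theorem, $\int\sum_j\|(Z_j-c_j)\hat F(c)\|^2dc\leq C'\int\|\hat F(c)\|^2dc$. So we may take $\xi$ proportional to $\hat F(c)$ for some $c$.
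\end{proof}

\begin{theorem}\label{planck-thm}
For all large $n$, $(\operatorname{End}(H_n),\Lip_n)$ is a compact quantum metric space. For any points $p_n\in M$:
\begin{equation*}
\lim_{n\to\infty}\dist\left((\operatorname{End}(H_n),\Lip_n,\mu_{n,p_n}),\ \X(\R^{2q},J)\right)=0.
\end{equation*}
\end{theorem}

\begin{proof}
Fix $\omega$ and $(p_n)$. Applying a Euclidean motion which depends on $n$, and does not change $\Lip_n$, we may assume that $x(\exp_{p_n}y)=(y,0)+O(|y|^2)$. Let $M_j$ be the multiplication by $\sqrt n\,x_j$. By Assertion (1) of Theorem (\ref{known-thm}), there is a constant $C$, independent of $n$ and of the motion, such that:
\begin{equation}\label{hankel-eq}
\|[Y_i^n,Y_j^n]\|\leq C,\qquad\|(1-\Pi_n)M_j\Pi_n\|^2=n\|T_n(x_j^2)-T_n(x_j)^2\|\leq C.
\end{equation}

\emph{Step 1: the Hilbert spaces.} By Assertion (2) of Theorem (\ref{known-thm}), we have $\|\Pi_nR_n^\ast\xi\|\to\|\Pi\xi\|$ for all $\xi\in L^2(\R^{2q})$, while $\|R_n^\ast\xi\|\to\|\xi\|$. Considering $\xi\in\mathcal{F}$ and $\xi\perp\mathcal{F}$ in turn, we see that $\Pi_nR_n^\ast-R_n^\ast\Pi\to0$ strongly. The maps $S_n=\Pi_nR_n^\ast|_{\mathcal{F}}$ thus define an isometry $S$ from $\mathcal{F}$ into the ultraproduct $\mathcal{H}$ of the $H_n$. The convergence of the kernels also shows that $S\Omega$ is the class of the coherent vectors, up to a phase.

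For $\xi\in\mathcal{P}$, dominated convergence gives $M_jR_n^\ast\xi-R_n^\ast(y_j\xi)\to0$, where $y_j=0$ for $j>2q$. By (\ref{hankel-eq}), $\Pi_nM_j(1-\Pi_n)R_n^\ast\xi\to0$. Therefore:
\begin{equation}\label{intertwine-eq}
\|Y_j^nS_n\xi-S_nY_j\xi\|\to0\quad\text{for all }\xi\in\mathcal{P}.
\end{equation}

\emph{Step 2: the ultralimit.} The algebra $\UA$ acts faithfully on $\mathcal{H}$ and contains all operators of rank one. So $\iota(a)=SaS^\ast$ defines a state preserving embedding of the compact operators on $\mathcal{F}$ into $\UA$. By (\ref{intertwine-eq}), $\Lip_\omega(\iota(a))\leq\Lip(a)$ whenever $a$ is self-adjoint, of finite rank, and with range in $\mathcal{P}$.

Let $\mathsf{N}$ be the number operator on $\mathcal{F}$ and $u_m=(1-\mathsf{N}/m)_+$. Writing the $Y_j$ in terms of creation and annihilation operators gives $\Lip(u_m)=O(m^{-1/2})$. Thus $(\iota(u_m))$ is eventually an exhaustion, which proves (U1). Approximating $a$ by $u_mau_m$ and using Lemma (\ref{calculus-lem}), we get $\Lip_\omega\circ\iota\leq\Lip$ everywhere.

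Conversely, let $(z_n)$ be a self-adjoint lift of $z\in\sa{\UA}$. By (\ref{intertwine-eq}), the form $[Y_j,S^\ast zS]$ takes the value $\lim_\omega\langle[Y_j^n,z_n]S_n\xi,S_n\eta\rangle$ at $\xi,\eta\in\mathcal{P}$. Hence:
\begin{equation}\label{compress-eq}
\Lip(S^\ast zS)\leq\Lip_\omega(z).
\end{equation}
So $\Lip_\omega\circ\iota=\Lip$. If $\Lip_\omega(z)=0$, then $S^\ast zS$ is the scalar $\langle zS\Omega,S\Omega\rangle=\mu(z)$, which proves (U3). Last, $\iota(a)z\iota(b)=\iota(aS^\ast zSb)$, and (U2) follows since $a$ and $b$ are compact operators. It only remains to prove that $Y^n$ is irreducible for large $n$.

\emph{Step 3: concentrated vectors.} Call a bounded sequence $\xi_n\in H_n$ \emph{concentrated at $(p_n)$} when $n\int_M|x-x(p_n)|^2|\xi_n|^2$ is bounded. By (\ref{hankel-eq}), this means that $\sum_j\|Y_j^n\xi_n\|^2$ is bounded. We claim that the class of such a sequence lies in $S\mathcal{F}$.

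Let $\chi_r$ be the indicator function of the ball of radius $r$ in $\R^{2q}$. As $x$ is a bi-Lipschitz embedding, there is a constant $C_1$ such that $\|\xi_n-R_n^\ast\chi_rR_n\xi_n\|\leq C_1/r$ for large $n$. Since $\xi_n=\Pi_n\xi_n$, it follows that:
\begin{equation*}
\|\xi_n-R_n^\ast(\chi_rR_n\Pi_nR_n^\ast\chi_r)R_n\xi_n\|\leq2C_1/r.
\end{equation*}
The operator in parentheses converges in norm to the compact operator $\chi_r\Pi\chi_r$. If $\xi$ is the weak limit of $R_n\xi_n$ along $\omega$, we get $\lim_\omega\|\xi_n-R_n^\ast\chi_r\Pi\chi_r\xi\|\leq2C_1/r$. Letting $r\to\infty$, we see that the class of $(\xi_n)$ is $S\Pi\xi$.

\emph{Step 4: irreducibility.} Suppose that for infinitely many $n$, a projection $z_n\neq0,1$ commutes with $Y^n$, and choose $\omega$ containing the set of these $n$. Let $z$ be the class of $(z_n)$. For any choice of $(p_n)$, the operator $S^\ast zS$ is the scalar $\beta=\lim_\omega\mu_{n,p_n}(z_n)$, by (\ref{compress-eq}). The sequence $(z_nS_n\Omega)$ is concentrated, by (\ref{intertwine-eq}). So $zS\Omega\in S\mathcal{F}$, and $zS\Omega=\beta S\Omega$. Hence $\beta\in\{0,1\}$ for every choice of $(p_n)$.

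Apply Lemma (\ref{packet-lem}) to the restriction of $Y^n$ to the range of $z_n$. With (\ref{hankel-eq}), we obtain unit vectors $\xi_n=z_n\xi_n$ and points $c_n\in\R^d$ such that $n\int_M|x-c_n|^2|\xi_n|^2$ is bounded. If $x(p_n)$ is a point of $x(M)$ nearest to $c_n$, then $|x-x(p_n)|\leq2|x-c_n|$ on $M$, so $(\xi_n)$ is concentrated at $(p_n)$. By Step 3, $\beta=1$ for this choice of points. The same argument with $1-z_n$ gives a choice for which $\beta=0$. As $M$ is connected and $p\mapsto\mu_{n,p}(z_n)$ is continuous, there is then a choice for which $\beta=1/2$. This contradiction completes our proof.
\end{proof}

For the round sphere, $H_n$ is the representation of spin $n/2$, with generators $\mathsf{s}_1,\mathsf{s}_2,\mathsf{s}_3$, and $Y^n$ equals $\pm\sqrt{2/n}\,(\mathsf{s}_1,\mathsf{s}_2,\mathsf{s}_3)$ up to a factor which tends to $1$. Such a factor does not change ultralimits. We thus obtain:

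\begin{corollary}
The fuzzy spheres $M_{n+1}(\C)$, endowed with the seminorms
\begin{equation*}
a\mapsto\sqrt{2/n}\,\Big\|\sum_{j=1}^3[\mathsf{s}_j,a]\otimes\sigma_j\Big\|
\end{equation*}
and pointed at their highest weight states, converge for $\dist$ to the Moyal plane $\X(\R^2,J)$.
\end{corollary}

\end{document}
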